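\documentclass[12pt, oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Biased Maker--Breaker games on the sparsest boards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hefetz, Krivelevich, Stojakovi\'c and Szab\'o began the study of the minimum number of edges in an $n$-vertex graph on which Maker can build a spanning structure. When Breaker claims $b$ edges per turn and Maker claims $a<b$, this number was known only up to a constant factor. We prove that for all fixed $a<b$ it equals $(\frac12+o(1))\,n\ln n/\ln\frac{b}{b-a}$ for the minimum degree, $k$-connectivity, perfect matching and Hamiltonicity games.
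\end{abstract}

\section{Introduction}
\subsection{Maker--Breaker Games}

All graphs in this paper are simple. Let $\cP$ be an increasing graph property. In the \emph{$(a:b)$ $\cP$-game} on a graph $G$, called the \emph{board}, two players take turns claiming \emph{free} (that is, unclaimed) edges of $G$ until none is left. Maker starts and claims $a$ edges per turn, and Breaker claims $b$ edges per turn. Maker wins if the spanning subgraph formed by her edges has $\cP$. We write $\cD_k$, $\cC_k$, $\cM$ and $\cH$ for the properties of having minimum degree at least $k$, being $k$-connected, having a perfect matching, and being Hamiltonian. For $\cM$ the number of vertices is assumed to be even.

On $K_n$ these games are well understood. Chv\'atal and Erd\H os~\cite{CE} showed that for $a=1$ and $b\geq(1+\varepsilon)n/\ln n$, Breaker can isolate a vertex in Maker's graph. Gebauer and Szab\'o~\cite{GS} proved that this bound is asymptotically sharp for minimum degree and connectivity, and Krivelevich~\cite{K} proved the same for Hamiltonicity.

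\subsection{Sparse Boards}

Hefetz, Krivelevich, Stojakovi\'c and Szab\'o~\cite{HKSS} fixed the bias instead, and asked how few edges a winning board can have.

\begin{definition}
Let $g_{\cP}(a,b,n)$ be the minimum number of edges in an $n$-vertex graph on which Maker wins the $(a:b)$ $\cP$-game.
\end{definition}

In the unbiased case linearly many edges are enough. The lower bound in the first part below is due to Balogh and Pluh\'ar~\cite{BP}.

\bigskip
\noindent{\bf Theorem A} (\cite{HKSS,BP}){\bf.} {\em
\begin{enumerate}
\item $g_{\cD_1}(1,1,n)=(\frac{10}{7}+o(1))n$.
\item For large $n$, $g_{\cC_k}(1,1,n)=(1+o_k(1))kn$.
\item $g_{\cH}(1,1,n)=O(n)$.
\end{enumerate}}
\bigskip

Stojakovi\'c and Trkulja~\cite{ST} later lowered the bound in Part (3) to $4n$ for large $n$.

\subsection{Biased Games on Sparse Boards}

As observed in~\cite{HKSS}, the answer is no longer linear once Breaker is the faster player. The reason is the Box game of Chv\'atal and Erd\H os~\cite{CE}, solved by Hamidoune and Las Vergnas~\cite{HL}. Playing it on the stars of an independent set, Breaker isolates a vertex unless the average degree has order at least $\ln n$. Upper bounds of this order come from random boards, by the work of Ferber, Glebov, Krivelevich and Naor.

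\bigskip
\noindent{\bf Theorem B} (\cite{FGKN}){\bf.} {\em Fix $k$, and let $\cP\in\{\cC_k,\cM,\cH\}$. If $np/\ln n\to\infty$, then with high probability the largest $b$ for which Maker wins the $(1:b)$ $\cP$-game on $G(n,p)$ is $(1+o(1))np/\ln n$. If $np/\ln n$ is a sufficiently large constant, then it is $\Theta(np/\ln n)$.}
\bigskip

So for fixed $a<b$, all four functions $g_{\cP}(a,b,n)$ are $\Theta(n\ln n)$. As far as we know, the leading constant has not been found for any such pair $(a,b)$ and any of the four properties. For $\cD_1$, Beck's criterion~\cite{B} shows that every board of minimum degree greater than $b\log_{a+1}((a+1)n)$ is winning. For the $(1:2)$ game this gives $(1+o(1))n\log_2 n$ edges, which is twice what the Box game requires. In this paper we close the gap for all $a<b$.

\section{Results}

For positive integers $a<b$, put
\[
\lambda=\lambda(a,b):=\frac{1}{\ln\frac{b}{b-a}}.
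\]

\begin{theorem}\label{main}
Let $a<b$ and $k$ be positive integers, and let $0<\varepsilon<1$. The following hold for the $(a:b)$ game when $n$ is sufficiently large.
\begin{enumerate}
\item On every $n$-vertex graph of average degree at most $(1-\varepsilon)\lambda\ln n$, Breaker can isolate a vertex in Maker's graph.
\item There is an $n$-vertex graph of maximum degree at most $(1+\varepsilon)\lambda\ln n$ on which Maker can build a $k$-connected Hamiltonian spanning subgraph, even if Breaker starts.
\end{enumerate}
\end{theorem}

Each of our four properties rules out isolated vertices, and each holds in a $k$-connected Hamiltonian graph. Hence we obtain the following.

\begin{corollary}
For all fixed $a<b$ and $k\geq 1$, and every $\cP\in\{\cD_k,\cC_k,\cM,\cH\}$,
\[
g_{\cP}(a,b,n)=\Big(\frac12+o(1)\Big)\frac{n\ln n}{\ln\frac{b}{b-a}}.
\]
\end{corollary}

Part (1) of Theorem~\ref{main} is the Box game argument, with its constant made explicit. The new content is Part (2). The quantity $\lambda\ln n$ is already the threshold for $n$ \emph{disjoint} boxes. Part (2) says that on a suitable board Maker loses nothing when every edge is shared by two boxes, although each claim of Breaker then damages two vertices. Our proof uses the regularity lemma, so the error term tends to $0$ very slowly. It gives no information on the case $a\geq b$.

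In Section~3 we state a theorem about a more general game, and we prove it in Section~4. Section~5 contains the proof of Part (1). In Section~6 we construct the boards for Part (2).

\section{A More General Game}

Our boards will be disjoint cliques joined by a few extra edges. After Breaker claims an edge between two endangered vertices, Maker would like to claim another edge between two vertices that are equally endangered. If such an answer is missing for a long time, then Breaker's recent edges form a large induced matching in what remains of the clique. The next lemma will show that this is rare.

The lemma is an ordered form of the theorem of Ruzsa and Szemer\'edi~\cite{RS}. Ordered Ruzsa--Szemer\'edi graphs were introduced, and their density was bounded, by Behnezhad and Ghafari~\cite{BG}. We include a short proof of the version that we need.

Recall that a pair $(X,Y)$ of disjoint vertex sets is \emph{$\zeta$-regular} if the densities of $(X',Y')$ and $(X,Y)$ differ by at most $\zeta$ whenever $X'\subseteq X$, $Y'\subseteq Y$, $|X'|\geq\zeta|X|$ and $|Y'|\geq\zeta|Y|$. Szemer\'edi's regularity lemma~\cite{Sz} states that for each $\zeta>0$ there is $r_0$ such that every graph with at least $r_0$ vertices has a partition into $r$ parts, $1/\zeta\leq r\leq r_0$, whose sizes differ by at most one, and in which all but at most $\zeta r^2$ pairs of parts are $\zeta$-regular.

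\begin{lemma}\label{ors}
Let $0<\alpha<1$, and let $U,V,W$ be disjoint sets whose total size $N$ is sufficiently large in terms of $\alpha$. Let $W$ be linearly ordered, and let $\cT\subseteq U\times V\times W$ be a set of triples, any two of which share at most one element. Suppose that for every $(u,v,t)\in\cT$ there is no $t'<t$ such that each of the pairs $\{u,t'\}$ and $\{v,t'\}$ lies in a triple of $\cT$. Then $|\cT|\leq\alpha N^2$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the graph on $U\cup V\cup W$ with the edges $ut$ and $vt$ for all $(u,v,t)\in\cT$. Each edge of $\Gamma$ comes from exactly one triple. Extend the order of $W$ to all vertices in any way. Put $d=\alpha/4$ and $\zeta=d^2/12$, and apply the regularity lemma to $\Gamma$. For a part $Z$, let $Z^-$ consist of its first $\lceil d|Z|\rceil$ vertices. Call a pair of distinct parts \emph{good} if it is $\zeta$-regular and has density at least $d$.

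Discard each triple with an edge that meets some $Z^-$ or does not lie in a good pair. At most $2dN^2$ edges meet the sets $Z^-$, at most $2\zeta N^2$ lie inside parts, at most $4\zeta N^2$ lie in irregular pairs, and at most $dN^2/2$ lie in pairs of density less than $d$. So at most $3dN^2$ triples are discarded.

Fix parts $X$ and $Y$, possibly equal, such that some remaining triple has $u\in X$ and $v\in Y$. Among the parts forming good pairs with both $X$ and $Y$, choose $Z$ for which $\max Z^-$ is smallest. Consider any remaining triple $(u,v,t)$ with $u\in X$ and $v\in Y$, and let $Z_1$ be the part containing $t$. Then $t>\max Z_1^-\geq\max Z^-$. All common neighbors of $u$ and $v$ are in $W$, so by the hypothesis none of them is in $Z^-$.

On the other hand, all but at most $\zeta|X|$ vertices $x\in X$ have at least $(d-\zeta)|Z^-|\geq\zeta|Z|$ neighbors in $Z^-$. For each such $x$, all but at most $\zeta|Y|$ vertices of $Y$ have a neighbor in $N_\Gamma(x)\cap Z^-$. Thus at most $2\zeta|X||Y|$ pairs in $X\times Y$ have no common neighbor in $Z^-$. A pair $(u,v)$ lies in at most one triple, so summing over $X$ and $Y$ gives $|\cT|\leq 3dN^2+2\zeta N^2\leq\alpha N^2$.
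\end{proof}

Besides reaching degree $k$ everywhere, Maker will have to claim an edge in each of many large sets.

\begin{definition}
An \emph{$m$-partition} of a graph $G$ is a partition of $V(G)$ into cliques of size at least $m$, called \emph{blocks}. A \emph{block edge} is an edge with both ends in one block.
\end{definition}

\begin{theorem}\label{general}
Let $a<b$ be positive integers and $0<\varepsilon\leq1$. There is $\eta=\eta(a,b,\varepsilon)>0$ such that the following holds for every $k\geq1$ and all sufficiently large $n$. Let $G$ be an $n$-vertex graph with a $((1+\varepsilon)\lambda\ln n)$-partition, and let $\cF$ be a family of subsets of $E(G)$ with
\begin{equation}\label{family}
\sum_{A\in\cF}e^{-\eta|A|}\leq\frac1n.
\end{equation}
Then in the $(a:b)$ game on $G$, whoever starts, Maker can claim at least $k$ block edges at every vertex and at least one edge of every $A\in\cF$.
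\end{theorem}

It will be important in Section~6 that $\eta$ does not depend on $k$.

\section{Proof of Theorem~\ref{general}}

We let Breaker start and claim \emph{at most} $b$ edges in each turn; this covers both orders of play. We use an exponential potential in the manner of Erd\H os and Selfridge~\cite{ES} and Beck~\cite{B}. As in~\cite{GS}, Breaker's gains at the vertices are compared with the answer that follows them.

Choose $\gamma$ with $1<\gamma<b/(b-a)$ and $1/\ln\gamma\leq(1+\varepsilon/2)\lambda$, and put $\kappa=1-1/\gamma$. Then $\kappa<a/b$. Choose $\theta>0$, a positive integer $L$, and $\eta>0$ so that
\begin{equation}\label{constants}
\max\Big\{\frac{b\kappa}{a},\,1-\gamma^{-b}\Big\}\leq1-5\theta,\qquad \gamma^{-L}\leq\frac{\theta}{2b},\qquad b(e^\eta-1)e^{\eta b}\leq\theta.
\end{equation}
None of these depends on $k$. Next put
\[
\delta=\frac{\varepsilon}{16},\qquad T=\Big\lceil\frac{12k}{\delta^2}\Big\rceil,\qquad \rho=\frac{\delta^2}{12k^2(2L+1)T}.
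\]
Since $n$ is large, every block is large in terms of all these constants. Constants implicit in $O(\cdot)$ depend only on $a,b,\varepsilon,k$.

A vertex is \emph{active} while Maker has fewer than $k$ block edges at it. Each vertex $v$ has an integer \emph{level} $\ell(v)$, initially $0$, and each block $B$ has a \emph{discount} $d(B)$, initially $1$. The \emph{weight} of $v\in B$ is
\[
w(v)=d(B)\gamma^{\ell(v)}\ \text{ if $v$ is active,}\qquad w(v)=0\ \text{ otherwise.}
\]
Put $w(uv)=w(u)+w(v)$ for a block edge $uv$, and $w(f)=0$ for every other edge $f$. To \emph{raise} a vertex means to add $1$ to its level.

When Maker claims a block edge, each of its active ends is \emph{served}, and its level drops by $L$. Suppose now that Breaker claims an edge $uv$ in a block $B$ of size $s$ that has an active vertex. Let $\tau$ be the largest level of an active vertex of $B$ just before this claim. Call an active vertex of $B$ \emph{high} if its level is at least $\tau-L$, and let $\nu$ be the number of active vertices of $B$ with level at least $\tau-2L$. We apply one of three rules.

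\begin{enumerate}
\item[(R1)] If at most one of $u,v$ is high, raise every active end of $uv$.
\item[(R2)] If both are high and $\nu\leq\rho s$, call $uv$ \emph{lonely}. \emph{Excuse} an end that has so far been excused no more often than the other, and raise only the other end.
\item[(R3)] If both are high and $\nu>\rho s$, call $uv$ \emph{crowded} and raise both ends. Then consider the graph of free edges of $B$ whose weight is at least the new value of $w(uv)$. If this graph has no matching with $b+2a$ edges, call $uv$ \emph{critical} and multiply $d(B)$ by $1-\xi$, where $\xi=2\gamma^{2L+1}/(\rho s)$.
\end{enumerate}

Levels and discounts change in no other way. Before a crowded claim, the total weight of $B$ is at least $\rho s\,d(B)\gamma^{\tau-2L}$, and the two raises add at most $2d(B)\gamma^{\tau+1}$. By the choice of $\xi$,
\begin{equation}\label{nogain}
\mbox{\em a critical claim does not increase the total weight of its block.}
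\end{equation}
While a vertex is active, its level drops at most $k-1$ times. Hence
\begin{equation}\label{ktimes}
\mbox{\em each vertex is raised from any given level at most $k$ times.}
\end{equation}

The next two lemmas hold however the players move. In both, $B$ is a block of size $s$.

\begin{lemma}\label{lonely}
Every vertex of $B$ is excused at most $2\delta s+1$ times.
\end{lemma}
\begin{proof}
We first show that $B$ has at most $\delta^2s^2$ lonely edges. At most $ks$ of Maker's claims serve a vertex of $B$. So the play can be cut into at most $2kT$ consecutive \emph{epochs}, each containing at most $s/T$ such claims. A vertex of $B$ is \emph{calm} in an epoch if it is not served in that epoch. All but at most $2s/T$ vertices are calm in any given epoch. Thus the number of lonely edges with no end calm in their epoch is at most
\[
2kT\cdot\frac{2s^2}{T^2}\leq\frac{\delta^2s^2}{3}.
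\]

For any other lonely edge, let $h$ be the largest level of a calm active vertex just before the edge is claimed. Since its calm end is high, $h\leq\tau\leq h+L$. So the end that is raised has level in $[h-L,h+L]$ before the raise. Group these edges according to their epoch and the value of $h$. As $-kL\leq h\leq s$, there are at most $4kTs$ groups. Within an epoch $h$ never decreases, so the time intervals spanned by different groups are disjoint.

Fix a group, and let $x$ be a vertex raised by one of its edges. Suppose $x$ is not served during the interval spanned by the group. Then just before the last edge of the group, $x$ is active and has level at least $h-L\geq\tau-2L$. That edge is lonely, so there are at most $\rho s$ such vertices $x$. By~\eqref{ktimes}, each vertex is raised by at most $k(2L+1)$ edges of the group. Vertices of $B$ are served at most $ks$ times in total, so all the groups together contain at most
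\[
k(2L+1)(4kTs\cdot\rho s+ks)=\frac{\delta^2s^2}{3}+O(s)
\]
edges. This proves the bound on the number of lonely edges.

Let $F$ be the set of vertices of $B$ that are excused at least $\delta s$ times during the play. Then $|F|\leq\delta s$. Once a vertex has been excused at least $\delta s$ times, (R2) can excuse it again only on an edge whose other end is in $F$. So it is excused at most $\lceil\delta s\rceil+|F|$ times.
\end{proof}

\begin{lemma}\label{critical}
At all times, $d(B)\geq\gamma^{-\delta s}$.
\end{lemma}
\begin{proof}
It suffices to prove that $B$ has $o(s^2)$ critical edges as $s\to\infty$. Indeed, $\xi=O(1/s)$, so this gives $d(B)\geq e^{-o(s)}$.

Cut the sequence of all claims of edges of $B$, by both players, into consecutive \emph{windows} of $\lfloor\rho s/4\rfloor$ claims each, the last one possibly shorter. There are $R\leq3s/\rho$ windows.

The claims in a window meet at most $\rho s/2$ vertices. So at each crowded claim, some active vertex of level at least $\tau-2L$ is met by no claim of the window, and it keeps its level throughout the window. It follows that the values of $\tau$ at the crowded claims of one window differ by at most $2L$. Hence the ends of these edges are raised from levels in a set of size at most $3L+1$.

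By~\eqref{ktimes}, each vertex is therefore on at most $k(3L+1)$ crowded edges in a window. So at most $k^2(3L+1)s$ critical edges have an end that is served in the same window. We set these edges aside.

Orient the other critical edges arbitrarily. The \emph{type} of such an edge is the pair formed by the levels of its tail and its head just before it is claimed. At most $(3L+1)^2$ types occur in a window. Let $M_t$ be a largest set of these edges of one type in the $t$-th window. Their ends are not served in this window, so each vertex is the tail of at most one edge of $M_t$ and the head of at most one.

Suppose $M_t$ is nonempty and has type $(i,j)$. Consider the moment when the ends of its last edge $uv$ have just been raised. All tails of $M_t$ are active and have level at least $i+1$, and all heads are active and have level at least $j+1$. So every free edge joining a tail to a head has weight at least $w(uv)$. Since $uv$ is critical, these free edges are covered by fewer than $2(b+2a)$ vertices. Delete from $M_t$ the at most $4(b+2a)$ edges meeting those vertices, and call the rest $M_t'$. (If $M_t$ is empty, so is $M'_t$.) Then
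\begin{equation}\label{induced}
\mbox{\em after the $t$-th window, no free edge joins a tail of $M'_t$ to a head of $M'_t$.}
\end{equation}

Let $U$ and $V$ be disjoint copies of $B$, and let $W=\{1,\dots,R\}$. Let $\cT$ consist of the triples $(u,v,t)$ such that $M'_t$ has an edge with tail $u$ and head $v$. Two triples share at most one element. An edge of $M'_t$ is still free after every earlier window, so~\eqref{induced} gives the remaining hypothesis of Lemma~\ref{ors}. As $2s+R=O(s)$, that lemma yields $|\cT|=o(s^2)$. The number of critical edges is at most
\[
k^2(3L+1)s+(3L+1)^2\big(|\cT|+4(b+2a)R\big)=o(s^2).\qedhere
\]
\end{proof}

We now describe Maker's strategy. For $A\in\cF$, put $z(A)=0$ if Maker has claimed an edge of $A$. Otherwise put $z(A)=n^2e^{-\eta j}$, where $j$ is the number of free edges in $A$. For an edge $f$, let $z(f)$ be the sum of $z(A)$ over all $A\in\cF$ containing $f$. The \emph{value} of $f$ is $w(f)+z(f)$, and the \emph{potential} of the position is
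\[
\Phi=\sum_{v\in V(G)}w(v)+\sum_{A\in\cF}z(A).
\]
Maker claims her edges one at a time, and always takes a free edge of largest current value.

Let $\Phi_t$ be the potential after her $t$-th turn, and let $\sigma_t$ be the sum of the values of the edges she claims in that turn. Let $\Phi_0$ be the initial potential, and put $\sigma_0=n$. By~\eqref{family}, initially $\sum_A z(A)\leq n$, so $\Phi_0\leq2n$. We prove by induction that after every complete turn of Maker,
\begin{equation}\label{invariant}
\Phi_t+\theta\sigma_t\leq3n.
\end{equation}
This holds for $t=0$. Let $t\geq1$, and assume~\eqref{invariant} for $t-1$.

\begin{lemma}\label{free}
Throughout Breaker's $t$-th turn, $\Phi=O(n)$, and every active vertex is on more than $a$ free block edges.
\end{lemma}
\begin{proof}
One claim of Breaker multiplies each term of $\Phi$ by at most $\max\{\gamma,e^\eta\}$. So $\Phi=O(n)$ during the turn. Let $v$ be an active vertex in a block of size $s$. Since $w(v)\leq\Phi$, Lemma~\ref{critical} gives $\ell(v)\leq\log_\gamma n+\delta s+O(1)$. Moreover,
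\[
\log_\gamma n\leq(1+\varepsilon/2)\lambda\ln n\leq\frac{1+\varepsilon/2}{1+\varepsilon}\,s\leq(1-\varepsilon/4)s.
\]
Each of Breaker's block edges at $v$ has either raised or excused $v$. By Lemma~\ref{lonely}, the number of these edges is at most
\[
\ell(v)+kL+2\delta s+1\leq(1-\varepsilon/16)s+O(1).
\]
Maker has fewer than $k$ of the $s-1$ block edges at $v$, and the lemma follows.
\end{proof}

Suppose that Maker completes her $t$-th turn, claiming edges of values $\mu_1,\dots,\mu_a$. Values do not grow during her turn, so $\mu_1\geq\dots\geq\mu_a$. Write $\mu=\mu_a$.

\begin{lemma}\label{gain}
Breaker's $t$-th turn increases $\sum_v w(v)$ by at most $(1-3\theta)\sigma_t$.
\end{lemma}
\begin{proof}
Let $w^*$ denote the weights at the end of Breaker's turn. No level drops during this turn. Since the blocks are large, we have $(1-\xi)^b\geq1-\theta$. So the discount of a block at any moment of the turn is at most $1/(1-\theta)$ times its discount at the end.

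By Lemma~\ref{free}, $w^*(v)\leq\mu_1$ for every $v$. By the same lemma, a vertex with $w^*(v)>\mu$ is served by one of Maker's first $a-1$ claims, since otherwise an edge at it would have value greater than $\mu$ at her last claim. Each $\mu_i$ is at least $\mu$, and is at least the total $w^*$-weight of the vertices that the $i$-th claim serves for the first time in this turn. Therefore
\begin{equation}\label{excess}
\sum_{v}\max\{0,w^*(v)-\mu\}\leq\sum_{i=1}^a(\mu_i-\mu)=\sigma_t-a\mu.
\end{equation}

By~\eqref{nogain} we may ignore critical claims. Every other raise is of one of three kinds.

\medskip
\noindent{\bf Case 1:} The raised vertex is not high. Its new level is at most $\tau-L$, so the raise adds at most $\gamma^{-L}\mu_1/(1-\theta)$. There are at most $2b$ such raises. By~\eqref{constants}, together they add at most $\theta\sigma_t/(1-\theta)$.

\medskip
\noindent{\bf Case 2:} The raised vertex is high, and the rule is (R1) or (R2). Each claim causes at most one such raise. Suppose $v$ is raised $j\leq b$ times in this way. These raises start from distinct levels, so together they add at most $(1-\gamma^{-j})w^*(v)/(1-\theta)$. Since $1-\gamma^{-j}\leq j\kappa$, we have
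\[
(1-\gamma^{-j})w^*(v)\leq j\kappa\mu+(1-\gamma^{-b})\max\{0,w^*(v)-\mu\}.
\]

\medskip
\noindent{\bf Case 3:} The raise is caused by a crowded edge $uv$ that is not critical. Let $y$ be the weight of $uv$ just after its ends are raised. The two raises add $\kappa y$. At that moment there is a matching of $b+2a$ free edges, each of weight at least $y$. Breaker claims at most $b-1$ of them, and Maker's first $a-1$ edges meet at most $2a-2$ of them. So one of them is free, with weight at least $(1-\theta)y$, when Maker makes her last claim. Thus $\kappa y\leq\kappa\mu/(1-\theta)$.

\medskip
Cases 2 and 3 together involve at most $b$ claims. By~\eqref{excess} and~\eqref{constants}, the total increase is at most
\[
\frac{b\kappa\mu+(1-\gamma^{-b})(\sigma_t-a\mu)+\theta\sigma_t}{1-\theta}\leq\frac{1-4\theta}{1-\theta}\,\sigma_t\leq(1-3\theta)\sigma_t.\qedhere
\]
\end{proof}

At the start of Breaker's $t$-th turn, every free edge $f$ has $z(f)\leq\sigma_{t-1}$. This follows from Maker's last choice if $t>1$, and from~\eqref{family} if $t=1$. During the turn, $z(f)$ grows by a factor of at most $e^{\eta b}$. So the turn increases $\sum_Az(A)$ by at most $b(e^\eta-1)e^{\eta b}\sigma_{t-1}\leq\theta\sigma_{t-1}$.

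When Maker claims an edge $f$, the potential drops by at least $(1-\gamma^{-L})w(f)+z(f)$. So her $t$-th turn decreases it by at least $(1-\theta)\sigma_t$. With Lemma~\ref{gain}, this gives
\[
\Phi_t\leq\Phi_{t-1}+\theta\sigma_{t-1}+(1-3\theta)\sigma_t-(1-\theta)\sigma_t,
\]
and~\eqref{invariant} follows.

Thus Lemma~\ref{free} applies to every turn of Breaker. In particular, the game cannot end while some vertex is active. If Breaker claimed all edges of some $A\in\cF$, then at that moment $\Phi\geq z(A)=n^2$, contrary to the same lemma. This proves Theorem~\ref{general}.\qed

\section{Proof of Theorem~\ref{main}(1)}

Put $D=(1-\varepsilon/2)\lambda\ln n$. Since $1-\varepsilon\leq(1-\varepsilon/2)^2$, at least $\varepsilon n/2$ vertices have degree at most $D$. Among them there is an independent set $I$ of size at least $\varepsilon n/(2D+2)=n^{1-o(1)}$. Call a vertex of $I$ \emph{untouched} while Maker has no edge at it. Each edge of Maker meets at most one vertex of $I$.

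For each of his claims, Breaker selects an untouched vertex that he has selected least often, and claims a free edge at it. If an untouched vertex ever has no free edge, then he has won. Suppose this never happens.

Let \emph{stage $j$} consist of the claims at which a vertex is selected for the $j$-th time. The stages occur one after another. Let $N_j$ be the number of untouched vertices when stage $j$ begins, with $N_j=0$ if it never begins. Stage $j$ has at most $N_j$ claims, so Maker has at most $N_j/b+1$ turns from its beginning to the beginning of the next stage. Hence $N_{j+1}\geq(1-a/b)N_j-a$, that is,
\[
N_{j+1}+b\geq(1-a/b)(N_j+b).
\]
Also $N_1+b\geq|I|$. For $j=\lfloor D\rfloor+1$ we obtain
\[
N_j+b\geq(1-a/b)^{D}|I|=n^{-(1-\varepsilon/2)}|I|>b.
\]
So some vertex of $I$ is selected more than $D$ times. Its degree is at most $D$, a contradiction.\qed

\section{Constructions}

We now prove Theorem~\ref{main}(2). Put $m=\lceil(1+\varepsilon/2)\lambda\ln n\rceil$, $h=\lceil m^{2/3}\rceil$ and $q=\lfloor n/m\rfloor$.

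\begin{definition}[The board $G_n$]
Partition $n$ vertices into cliques $B_1,\dots,B_q$, each of size $m$ or $m+1$. In each $B_i$ choose disjoint sets $P_i$ and $Q_i$ of size $h$. Add all edges between $Q_i$ and $P_{i+1}$ for every $i$, with indices taken modulo $q$.
\end{definition}

For large $n$, the maximum degree of $G_n$ is at most $m+h\leq(1+\varepsilon)\lambda\ln n$. So the following proposition completes the proof.

\begin{proposition}
For large $n$, in the $(a:b)$ game on $G_n$, whoever starts, Maker can build a $k$-connected Hamiltonian spanning subgraph.
\end{proposition}
\begin{proof}
Let $\eta=\eta(a,b,\varepsilon/2)$ be given by Theorem~\ref{general}, and put $r=\lceil(8+8/\lambda)/\eta\rceil$. Let $\cF$ consist of the edge sets $E(X,Y)$ for all $i$ and all pairs of disjoint sets $X,Y$ of the following kinds:
\begin{enumerate}
\item[(F1)] $X,Y\subseteq B_i$, $|X|=r$ and $|Y|=\lceil m/4\rceil$;
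\item[(F2)] $X,Y\subseteq B_i$ and $|X|=|Y|=h$;
\item[(F3)] $X\subseteq Q_i$, $Y\subseteq P_{i+1}$ and $|X|=|Y|=\lceil h/2\rceil$.
\end{enumerate}
For each $i$ there are at most $3^{m+1}$ pairs of each kind. Every $A\in\cF$ has at least $rm/4$ edges, so $e^{-\eta|A|}\leq e^{-2m-2m/\lambda}\leq e^{-2m}n^{-2}$. Hence~\eqref{family} holds.

Apply Theorem~\ref{general} with $3r+k+2$ in place of $k$. Let $H$ be Maker's final graph, and let $H_i=H[B_i]$. Then each $H_i$ has minimum degree at least $3r+k+2$, and $H$ has an edge between $X$ and $Y$ for every pair in (F1)--(F3).

Suppose that deleting fewer than $k$ vertices disconnects $H_i$. At least $(m-k)/2\geq\lceil m/4\rceil$ of the remaining vertices lie outside a smallest component. By (F1), that component has fewer than $r$ vertices, which contradicts the minimum degree. So each $H_i$ is $k$-connected. By (F3), a maximal matching of $H$ between $Q_i$ and $P_{i+1}$ has at least $\lfloor h/2\rfloor\geq k$ edges. It follows that $H$ is $k$-connected.

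Let $Z_i$ be the set of vertices of degree less than $3h$ in $H_i$. Any $r$ of them have at least $m-r-3hr\geq\lceil m/4\rceil$ common non-neighbors in $B_i$. So $|Z_i|<r$ by (F1). The next claim uses the closure method of Bondy and Chv\'atal~\cite{BC}, with the rerouting of McDiarmid and Yolov~\cite{MY}.

\begin{claim}\label{path}
{\em Any two distinct vertices $x,y\in B_i\setminus Z_i$ are the ends of a Hamilton path of $H_i$.}
\end{claim}

\noindent\emph{Proof of Claim~\ref{path}.}
By the minimum degree, we can greedily choose two neighbors outside $Z_i\cup\{x,y\}$ for each vertex of $Z_i$, with all the chosen vertices distinct. Let $P$ consist of the resulting paths of length two together with the edge $xy$. Then $P$ is a linear forest on at most $3r$ vertices, and no end of its paths is in $Z_i$. We need a Hamilton cycle of $H_i+xy$ containing $P$.

Suppose there is none. Add edges between vertices of $B_i\setminus Z_i$ for as long as no such cycle appears, and call the resulting graph $H'$. The set $B_i\setminus Z_i$ is not a clique in $H'$, since otherwise $P$ would extend to a Hamilton cycle. By maximality, $H'$ has a Hamilton path $v_1\dots v_s$ that contains $P$ and whose ends are nonadjacent and lie outside $Z_i$.

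Let $I$ be the set of indices of the neighbors of $v_1$ outside $V(P)$, and define $J$ in the same way for $v_s$. Both are subsets of $\{2,\dots,s-1\}$ of size at least $3h-3r\geq2h$. Let $p$ be the $h$-th smallest element of $I$.

If at least $h$ elements of $J$ are at least $p$, then (F2) gives an edge $v_{c-1}v_{j+1}$ with $c\in I$, $j\in J$ and $c\leq p\leq j$. In this case consider the cycle
\[
v_1\dots v_{c-1}\,v_{j+1}\dots v_s\,v_jv_{j-1}\dots v_c\,v_1.
\]
Otherwise at least $h$ elements of $J$ are less than $p$, and at least $h$ elements of $I$ are at least $p$. Then (F2) gives an edge $v_{j+1}v_{c+1}$ with $j\in J$, $c\in I$ and $j<p\leq c$. In this case consider the cycle
\[
v_1\dots v_j\,v_sv_{s-1}\dots v_{c+1}\,v_{j+1}\dots v_c\,v_1.
\]
In both cases we have a Hamilton cycle of $H'$, and each edge of the path that it omits is incident with $v_c$ or $v_j$. These vertices are not in $V(P)$, so the cycle contains $P$, a contradiction. This proves the claim.

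\medskip
By (F3), for each $i$ the graph $H$ has an edge $y_ix_{i+1}$ with $y_i\in Q_i\setminus Z_i$ and $x_{i+1}\in P_{i+1}\setminus Z_{i+1}$. Since $P_i\cap Q_i=\varnothing$, we have $x_i\neq y_i$. Claim~\ref{path} gives a Hamilton path of $H_i$ from $x_i$ to $y_i$. These paths and the edges $y_ix_{i+1}$ form a Hamilton cycle of $H$.
\end{proof}

\end{document}
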